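\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bfk{{\mathbf k}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\ot{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}

\title[Commutative nilalgebras]{Non-solvable commutative nilalgebras
and gaps in formal inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that commutative nilalgebras of bounded index need not be
solvable in characteristic zero. We construct a simple one of index five,
a non-solvable one with two generators, and a simple five-dimensional
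superalgebra of the same kind. This answers a question of Dotsenko for
every $d$: the vanishing of the $d$th term of the formal inverse of
$x-x^2$ implies a multilinear monomial identity if and only if $d\le 3$.
We also show that, in arities at least four, gaps in the formal inverse do
not imply an Engel identity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We ask whether a commutative, not necessarily associative, algebra must be
solvable if all its one-generated subalgebras are nilpotent of bounded
index. This is the dimension-free form of Albert's problem for
nilalgebras. Closely tied to it is a question of
V.~Dotsenko~\cite[Question~3]{dotsenko}. If $t_d$ denotes the term of
degree $d$ in the formal inverse of $x\mapsto x-x^2$, does the identity
$t_d=0$ force some multilinear monomial to vanish? We answer the first
question in the negative, and the second one for each value of $d$.

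In {\em Section~\ref{s1}\/} we fix the terminology and state the known
results that we need. In {\em Section~\ref{s2}\/} we attach a commutative
algebra to a module over an exterior algebra with an invariant
vector-valued form. The central point of the paper is
Proposition~\ref{powers}: each such algebra is nil of index at most five,
and the inverse of $x-x^2$ in it is a cubic polynomial.

{\em Section~\ref{s3}\/} contains three non-solvable algebras of this
type. The first is simple and the second has two generators. The third is
the Grassmann envelope of a simple superalgebra of dimension five, the
least possible. In {\em Section~\ref{s4}\/} we deduce the answers, which
are collected in Figure~\ref{tab}. We also settle the first case, $d=4$,
of Dotsenko's question on symmetrized
products~\cite[Question~2]{dotsenko}.

In {\em Section~\ref{s5}\/} we turn to $n$-ary algebras. We show that for
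$n\ge4$ the analog of~\cite[Question~4]{dotsenko} has a negative answer:
infinitely many of the identities $t_d=0$ can hold in an algebra that is
not Engel. {\em Section~\ref{s6}\/} lists what is left undecided. In
particular, we do {\em not\/} solve Albert's problem for ordinary
finite-dimensional algebras.

A few words about earlier work. In characteristic zero, nilalgebras of
bounded index are nilpotent if they are associative (the Nagata--Higman
theorem) and solvable if they are alternative (Zhevlakov's theorem),
see~\cite{zsss}. They are also solvable if they are Jordan~\cite{zelmanov}.
On the other hand, I.M.~Mikheev~\cite{mikheev} found a simple right
alternative nilalgebra, which is not commutative.

In the commutative case, the problem goes back to
A.A.~Albert~\cite{albert}; see~\cite{umirbaev} for its three versions.
D.~Suttles~\cite{suttles} found a five-dimensional nilalgebra which is
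solvable but not nilpotent. The closest predecessor of this paper is the
recent work of A.~Naurazbekova and U.~Umirbaev~\cite{nu}, who constructed a
simple commutative Engel algebra of dimension $15$. Since $x-x^2$ has a
polynomial inverse in their algebra, it already gives a negative answer to
Dotsenko's question for all large $d$. They prove, however, that it is not
a nilalgebra. Our algebras share the general layout of theirs: a subspace
with zero product acts on a module and receives a quadratic map from it.
What is different is the pair of axioms that makes the algebra nil. The use
of small superalgebras as a source of counterexamples is
I.P.~Shestakov's~\cite{shestakov}, and a simple five-dimensional right
alternative superalgebra appears in~\cite{sms}.

\medskip\noindent
{\bf Conventions.} The ground field $\bfk$ has characteristic zero.
Algebras are not assumed to be associative, unital or finite-dimensional.
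Principal powers are $x^1:=x$ and $x^{i+1}:=x\,x^i$. We write
$\NN=\{0,1,2,\ldots\}$.

\section{Nil and weakly nil algebras}
\label{s1}

Let $A$ be a commutative algebra. We call $A$ {\em nil of index at most
$d$\/} if, for each $x\in A$, every product of $d$ or more copies of $x$
vanishes, however it is bracketed. The least such $d$ is the {\em index\/}
of $A$. Put
\begin{equation}
\label{td}
t_1(x):=x,\qquad t_d(x):=\sum_{i=1}^{d-1}t_i(x)\,t_{d-i}(x)
\quad\mbox{for } d\ge2 .
\end{equation}
Then $\sum_{d\geq 1} t_d(x)$ is the formal inverse of $x-x^2$. Its first
terms are
\begin{equation}
\label{t4}
t_2=x^2,\qquad t_3=2x^3,\qquad t_4=4x^4+x^2x^2 .
\end{equation}
Up to a nonzero factor, the full linearization of $t_d$ is the sum of all
multilinear commutative monomials of degree $d$, which is the operation
called $t_d$ in~\cite{dotsenko}. Both define the same identity. The algebra
is {\em weakly nil\/} if $t_d=0$ for all large $d$.

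The {\em derived series\/} of an algebra $A$ is given by $A^{(0)}:=A$ and
$A^{(r+1)}:=A^{(r)}A^{(r)}$. The algebra is {\em solvable\/} if $A^{(r)}=0$
for some $r$, and the least such $r$ is its {\em derived length}. A simple
algebra satisfies $AA=A\neq0$, so it is not solvable.

\begin{lemma}
\label{mono}
Some multilinear monomial vanishes identically on $A$ if and only if $A$ is
solvable.
\end{lemma}

\begin{proof}
For a rooted binary tree $T$, let $A_T$ be the span of the values of the
corresponding multilinear monomial. We claim that $A^{(r)}\subset A_T$
whenever the height of $T$ is at most $r$. If $T$ is a leaf, then $A_T=A$.
Otherwise $T$ has two branches $T'$, $T''$ and, by induction,
\[
A^{(r)}=A^{(r-1)}A^{(r-1)}\subset A_{T'}A_{T''}=A_T .
\]
So $A_T=0$ implies solvability. Conversely, $A^{(r)}=A_T$ for the complete
binary tree $T$ of height $r$.
\end{proof}

We will use three known results on commutative algebras. None of them is
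needed to construct our examples.

\begin{fact}[\cite{hjps}, see also \cite{dotsenko}]
\label{three}
The identity $x^3=0$ implies
\[
((((a_1a_2)(a_3a_4))(a_5a_6))(a_7a_8))a_9=0 .
\]
\end{fact}

\begin{fact}[\cite{gerstenhaber}]
\label{engel}
In a commutative nilalgebra of bounded index, each multiplication operator
$y\mapsto xy$ is nilpotent.
\end{fact}

\begin{fact}[\cite{gutierrez}]
\label{seven}
Commutative nilalgebras of dimension at most seven are solvable.
\end{fact}

\section{Algebras attached to exterior modules}
\label{s2}

\begin{definition}
\label{triple}
An {\em exterior triple\/} $(P,M,\beta)$ consists of vector spaces $P$ and
$M$, a bilinear action $P\times M\to M$ written $(a,m)\mapsto am$, and a
symmetric bilinear map $\beta:M\times M\to P$, such that
\begin{align}
\label{ext}
a(am)&=0,\\
\label{inv}
\beta(am,m')+\beta(m,am')&=0
\end{align}
for all $a\in P$ and $m,m'\in M$. The {\em algebra of the triple\/} is the
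space $P\oplus M$ with the commutative product
\[
(a+m)(a'+m'):=\beta(m,m')+(am'+a'm).
\]
\end{definition}

Axiom~(\ref{ext}) says that $M$ is a module over the exterior algebra
$\Lambda P$. We write $abm$ for $a(bm)$, so that $abm=-bam$. Notice that
$\beta$ takes its values in the very space that acts on $M$. This will let
$P$ and $M$ generate each other.

\begin{proposition}
\label{powers}
The algebra of an exterior triple is nil of index at most five and
satisfies $t_d=0$ for all $d\ge4$. For $x=a+m$ and $b:=\beta(m,m)$ one has
\begin{equation}
\label{list}
x^2=b+2am,\qquad x^3=bm,\qquad x^4=abm,\qquad x^2x^2=-4abm .
\end{equation}
\end{proposition}

\begin{proof}
We show first that
\begin{equation}
\label{vanish}
\beta(um,vm)=0\quad\mbox{for words } u,v\in\{1,a,b,ab\}
\mbox{ not both equal to }1 .
\end{equation}
By~(\ref{inv}), the letters of $u$ can be moved to the second argument at
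the cost of a sign. By~(\ref{ext}), the resulting word acts as $0$,
$\pm a$, $\pm b$ or $\pm ab$. So we may assume that $u=1$. For any $c\in P$,
axiom~(\ref{inv}) and the symmetry of $\beta$ give $2\beta(m,cm)=0$. This
covers $v=a$ and $v=b$. Applying~(\ref{inv}) twice, we get
\[
\beta(m,abm)=\beta(bam,m)=-\beta(abm,m)=-\beta(m,abm),
\]
which covers $v=ab$. Thus~(\ref{vanish}) holds.

The formula for $x^2$ is the definition of the product. Using~(\ref{ext})
and~(\ref{vanish}) we find
\begin{align*}
x^3&=2\beta(m,am)+2aam+bm=bm,\\
x^4&=\beta(m,bm)+abm=abm,\\
x^2x^2&=4\beta(am,am)+4bam=-4abm .
\end{align*}
This proves~(\ref{list}), and $t_4=0$ follows from~(\ref{t4}).

Now let $1\le i\le j\le4$ with $i+j\ge5$. The $P$-component of $x^ix^j$
vanishes by~(\ref{vanish}). Since $j\ge3$, the element $x^j$ lies in $M$.
The $M$-component of $x^ix^j$ is therefore zero if $i\ge3$. In the three
remaining cases it equals $aabm$, $bbm$ or $babm$, and these vanish
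by~(\ref{ext}). Hence $x^ix^j=0$.

By induction on the degree, each monomial in $x$ of degree $i\le4$ is a
multiple of $x^i$, and each monomial of degree at least five is zero. In
particular $t_d=0$ for $d\ge5$.
\end{proof}

\begin{remark}
\label{finite}
If $M$ is finite-dimensional, then the algebra $A$ of the triple is
solvable. Indeed, induction gives $A^{(r)}\subset P\oplus(\Lambda^rP)M$.
The second summand vanishes as soon as $r$ exceeds the dimension of the
image of $P$ in $\Hom(M,M)$, and then $A^{(r+1)}=0$. So non-solvable
examples require infinite-dimensional modules.
\end{remark}

\section{Three non-solvable nilalgebras}
\label{s3}

\noindent
{\bf A simple algebra.} We need a $\Lambda P$-module $N$ with $PN=N$ and a
non-degenerate invariant form. We take the familiar space of semi-infinite
forms together with its restricted dual.

Let $P$ have the basis $\{p_i\}_{i\in\ZZ}$. Let $\mathcal S$ be the set of
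all subsets $S\subset\ZZ$ that are bounded below and contain all
sufficiently large integers. For $S\in\mathcal S$ put
$\epsilon(i,S):=(-1)^{|\{s\in S;\ s<i\}|}$. Let $N$ have the basis
$\{u_S,v_S\}_{S\in\mathcal S}$, and let $P$ act by
\[
p_iu_S:=\begin{cases}\epsilon(i,S)\,u_{S\cup\{i\}},& i\notin S,\\
0,& i\in S,\end{cases}
\qquad
p_iv_S:=\begin{cases}-\epsilon(i,S)\,v_{S\setminus\{i\}},& i\in S,\\
0,& i\notin S.\end{cases}
\]
Define a non-degenerate symmetric bilinear form on $N$ by
\[
\langle u_S,v_T\rangle:=\delta_{ST},\qquad
\langle u_S,u_T\rangle:=0,\qquad\langle v_S,v_T\rangle:=0 .
\]

\begin{lemma}
\label{wedge}
The action of $P$ on $N$ has the following properties.
\begin{itemize}
\item[(i)] Each $a\in P$ acts by a skew-adjoint operator of square zero.
\item[(ii)] $PN=N$.
\item[(iii)] If $0\ne a\in P$, then $aN\ne0$. If $0\ne m\in N$, then
$Pm\ne0$.
\end{itemize}
\end{lemma}

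\begin{proof}
For $i\notin S$ we have $\epsilon(i,S\cup\{i\})=\epsilon(i,S)$, so
\[
\langle p_iu_S,v_{S\cup\{i\}}\rangle=\epsilon(i,S)
=-\langle u_S,p_iv_{S\cup\{i\}}\rangle .
\]
Up to the symmetry of the form, these are the only nonzero matrix elements
of $p_i$. Hence $p_i$ is skew-adjoint.

Clearly $p_ip_iu_S=0$. If $i<j$, then inserting $i$ into $S$ changes the
sign $\epsilon(j,S)$, while inserting $j$ does not change $\epsilon(i,S)$.
So the operators $p_i$ anticommute on the span of the $u_S$. By adjointness
and non-degeneracy they also anticommute on the span of the $v_S$. This
proves~(i).

Each $S\in\mathcal S$ contains some $i$ and omits some $j$. Thus
$u_S=\pm p_iu_{S\setminus\{i\}}$ and $v_S=\pm p_jv_{S\cup\{j\}}$, which
proves~(ii).

If $a\ne0$, choose $S$ omitting all indices that occur in $a$; then
$au_S\ne0$. If $Pm=0$, then $m$ is orthogonal to $PN=N$, so $m=0$. This
proves~(iii).
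\end{proof}

Let $M:=\bigoplus_{j\in\ZZ}N_j$ be a direct sum of copies of $N$. For
$m=(m_j)$ and $m'=(m'_j)$ in $M$ put
\[
\beta(m,m'):=\sum_{j\in\ZZ}\langle m_j,m'_j\rangle\,p_j .
\]
By Lemma~\ref{wedge}(i), $(P,M,\beta)$ is an exterior triple.

\begin{theorem}
\label{simple}
The algebra of this triple is a simple commutative nilalgebra of index
five. It satisfies $t_d=0$ for all $d\ge4$.
\end{theorem}

\begin{proof}
Let $I$ be an ideal containing a nonzero element $a+m$. If $m\ne0$, then
$I$ contains $P(a+m)=Pm$. If $m=0$, then $I$ contains $aM$. In both cases
$I\cap M\ne0$ by Lemma~\ref{wedge}(iii).

Suppose that $m\in I\cap M$ has a nonzero component $m_j$. Choose
$m'\in N_j$ with $\langle m_j,m'\rangle=1$. Then $mm'=p_j$, so $p_j\in I$.
For each $l\in\ZZ$, the ideal then contains the nonzero subspace
$p_jN_l\subset N_l$, and the same argument gives $p_l\in I$. Hence
$P\subset I$, and $M=PM\subset I$ by Lemma~\ref{wedge}(ii). So the algebra
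is simple.

By Proposition~\ref{powers}, it remains to find an $x$ with $x^4\ne0$. Take
$S$ omitting $0$ and $1$, and put $x:=p_1+m$ with $m:=u_S+v_S\in N_0$. Then
$\beta(m,m)=2p_0$, and~(\ref{list}) gives $x^4=2p_1p_0u_S\ne0$.
\end{proof}

\noindent
{\bf An algebra with two generators.} This time let $P$ have the basis
$\{p_i\}_{i\in\NN}$. For a finite set $I\subset\NN$, let
$\omega_I\in\Lambda P$ be the exterior product of the $p_i$, $i\in I$, in
increasing order. Put
\[
M:=\Lambda P\oplus\Hom(\Lambda P,P).
\]
An element $a\in P$ acts on the first summand by exterior multiplication,
and on the second by $(af)(\omega):=-f(a\wedge\omega)$. Let
\[
\beta(\omega+f,\omega'+f'):=f(\omega')+f'(\omega).
\]
Axiom~(\ref{ext}) is clear. Axiom~(\ref{inv}) reduces to
$f(a\wedge\omega)+(af)(\omega)=0$. So $(P,M,\beta)$ is an exterior triple.

The map $\nu(I):=\sum_{i\in I}2^i$ is a bijection from the finite subsets
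of $\NN$ to $\NN$, and $i<\nu(I)$ for each $i\in I$. Define
$\varphi\in\Hom(\Lambda P,P)$ by $\varphi(\omega_I):=p_{\nu(I)}$.

\begin{theorem}
\label{two}
The subalgebra $B\subset P\oplus M$ generated by the two elements
$\omega_\emptyset$ and $\varphi$ is not solvable. It is nil of index at most
five and satisfies $t_d=0$ for all $d\ge4$.
\end{theorem}

\begin{proof}
The second assertion follows from Proposition~\ref{powers}. For the first,
put
\[
J_r:=\{i\in\NN;\ p_i\in B^{(r)}\}.
\]
We show that each $J_r$ is infinite.

If $p_i\in B$ for all $i\in I$, then multiplying $\omega_\emptyset$ by these
elements gives $\omega_I\in B$. Hence
$p_{\nu(I)}=\beta(\omega_I,\varphi)\in B^{(1)}$. Induction on $\nu(I)$ now
gives $J_0=J_1=\NN$.

Let $r\ge1$, and assume that $J_0,\ldots,J_r$ are infinite. Call a set
{\em admissible\/} if it consists of $r$ distinct numbers
$i_0,\ldots,i_{r-1}$ with $i_s\in J_s$. Multiplication by $p_{i_s}$ maps
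$B^{(s)}$ to $B^{(s+1)}$. Apply $p_{i_0},\ldots,p_{i_{r-1}}$, in this order,
to the two generators. We see that, for admissible $I$, the space $B^{(r)}$
contains both $\omega_I$ and the map
\[
\varphi_I:\omega\longmapsto\varphi(\omega_I\wedge\omega).
\]
If $I$ and $I'$ are admissible and disjoint, then $B^{(r+1)}$ contains
\[
\beta(\omega_{I'},\varphi_I)=\varphi(\omega_I\wedge\omega_{I'})
=\pm p_{\nu(I\cup I')} .
\]
There are infinitely many pairwise disjoint admissible sets. Therefore
$J_{r+1}$ is infinite.
\end{proof}

Two generators is the minimum, because a one-generated nilalgebra is
nilpotent.

\medskip\noindent
{\bf A superalgebra of dimension five.} Let $G=G_0\oplus G_1$ be the unital
Grassmann algebra on countably many generators. The {\em Grassmann
envelope\/} of a superalgebra $E=E_0\oplus E_1$ is
\[
G(E):=(G_0\ot E_0)\oplus(G_1\ot E_1),\qquad (g\ot e)(g'\ot e'):=gg'\ot ee' .
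\]
As usual, $E$ is called commutative, or nil of bounded index, if $G(E)$ has
this property.

Take $E_0:=\Span(e_0,e_2)$ and $E_1:=\Span(\pi,e_1,e_3)$, with the
subscripts of the $e_i$ read modulo $4$. Put
\begin{equation}
\label{super}
\pi e_i=(-1)^ie_i\pi=e_{i+1},\qquad e_0e_3=e_3e_0=\pi,\qquad
e_1e_2=e_2e_1=-\pi ,
\end{equation}
and let all other products of basis elements be zero.

\begin{theorem}
\label{five}
The superalgebra $E$ is simple and commutative. Its Grassmann envelope is
not solvable, is nil of index at most five, and satisfies $t_d=0$ for all
$d\ge4$. Every commutative superalgebra of dimension at most four which is
nil of bounded index is solvable.
\end{theorem}

\begin{proof}
We check that $G(E)$ is the algebra of an exterior triple. Put
$P:=G_1\ot\pi$. Let $M$ be spanned by the elements $g\ot e_i$ with $g$ of
the parity of $i$. By~(\ref{super}), $G(E)$ is commutative, $PP=0$,
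$PM\subset M$ and $MM\subset P$. Axiom~(\ref{ext}) holds because
$\theta^2=0$ for $\theta\in G_1$.

Write $e_ie_j=c_{ij}\pi$. For $a=\theta\ot\pi$, $m=g\ot e_i$ and
$m'=g'\ot e_j$ we have
\[
(am)m'+m(am')=\big(c_{i+1,j}+(-1)^ic_{i,j+1}\big)\,\theta gg'\ot\pi .
\]
Both $c_{i+1,j}$ and $c_{i,j+1}$ vanish unless $i+j\equiv2$ modulo $4$. For
$(i,j)=(0,2)$, $(1,1)$, $(2,0)$, $(3,3)$, the coefficient equals $-1+1$,
$-1+1$, $1-1$, $1-1$, respectively. So~(\ref{inv}) holds and
Proposition~\ref{powers} applies.

Let $I$ be a nonzero graded ideal of $E$. If it contains a nonzero even
element, then multiplication by $e_1$ or by $e_3$ shows that $\pi\in I$. An
odd element is either a multiple of $\pi$, or has a nonzero even product
with $\pi$. So $\pi\in I$ in every case, and then $I$ contains each $e_i$.
Hence $E$ is simple.

In particular $E^{(r)}=E$ for all $r$. The monomial of the complete binary
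tree of height $r$ thus has a nonzero value on some basis elements of $E$.
Tensor the even arguments with $1$, and the odd ones with distinct
generators of $G$. The result is a nonzero element of $G(E)^{(r)}$, so
$G(E)$ is not solvable.

Finally, consider any finite-dimensional non-solvable commutative
superalgebra which is nil of bounded index. Its derived series stabilizes
at a subsuperalgebra $T\ne0$ with $TT=T$. If $T_1=0$, then $\dim T\ge8$ by
Fact~\ref{seven}. Let $T_1\ne0$. Then $T_0T_1=T_1$. By Fact~\ref{engel}
applied to $G(T)$, the space $T_0$ acts on $T_1$ by nilpotent operators.
This space of operators has dimension at least two, since a single
nilpotent operator is not surjective. A linear space of nilpotent matrices
of size at most two has dimension at most one. Hence $\dim T_0\ge2$ and
$\dim T_1\ge3$.
\end{proof}

\begin{remark}
If the products of two odd elements in~(\ref{super}) are replaced by zero
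and the grading is forgotten, then $E$ becomes the algebra of
Suttles~\cite{suttles}, in a suitable basis. The products $\pi e_1=e_2$ and
$\pi e_3=e_0$ are what makes it simple.
\end{remark}

\section{Solvability -- the answers}
\label{s4}

The consequences of Section~\ref{s3} for identities are stated in the next
theorem and displayed in Figure~\ref{tab}.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & $d\le3$ & $d=4$ & $d\ge5$\\
\hline
the identity $t_d=0$ & yes & no & no\\
\hline
the identities $t_i=0$ for all $i\ge d$ & yes & no & no\\
\hline
nil of index at most $d$ & yes & ? & no\\
\hline
\end{tabular}
\caption{\label{tab}Is every commutative algebra with the given property
solvable? The first column was known. The question mark is the case that
we do not decide.}
\end{figure}

\begin{theorem}
\label{main}
For commutative algebras, the identity $t_d=0$ implies the vanishing of a
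multilinear monomial if and only if $d\le3$.

No multilinear monomial identity follows even from all the identities
$t_d=0$, $d\ge4$, together with the vanishing of all one-variable monomials
of degree at least five. This remains so for two-generated algebras.
\end{theorem}

\begin{proof}
For $d\le2$, the identity $t_d=0$ gives $a_1a_2=0$. For $d=3$,
use~(\ref{t4}) and Fact~\ref{three}. The algebras of Theorems~\ref{simple}
and~\ref{two} satisfy all the identities in the second part of the
statement, and they are not solvable. By Lemma~\ref{mono}, no multilinear
monomial vanishes on them.
\end{proof}

\begin{corollary}
\label{length}
There are finite-dimensional two-generated commutative nilalgebras of index
at most five, satisfying $t_4=0$, of arbitrarily large derived length.
\end{corollary}

\begin{proof}
The identities in question are homogeneous. The free two-generated algebra
$F$ satisfying them is therefore graded, with finite-dimensional
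components. It maps onto the algebra $B$ of Theorem~\ref{two}, so each
$F^{(r)}$ contains a nonzero homogeneous element, say of degree $l$. The
quotient $F/F_{>l}$ is finite-dimensional and nilpotent, of derived length
greater than $r$.
\end{proof}

So a positive solution of Albert's problem for nilalgebras, if there is
one, cannot come with a bound on the derived length that depends only on
the index and the number of generators.

We next consider a noncommutative product. Let $w_d(a_1,\ldots,a_d)$ be the
sum of all bracketings of the word $a_1\cdots a_d$. If $w_d=0$ holds in an
algebra, then the symmetrized product $a\circ b:=ab+ba$ satisfies $t_d=0$.
Dotsenko asks~\cite[Question~2]{dotsenko} for which $d>3$ the generators of
a free algebra with the identity $w_d=0$ generate, under $\circ$, a free
algebra with the identity $t_d=0$.

\begin{proposition}
For $d=4$ and any number $p\ge2$ of generators, this algebra is not free.
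\end{proposition}

\begin{proof}
By~\cite[Theorem~1]{dotsenko}, which rests on a Gr\"obner basis
computation, the identity $w_4=0$ implies
\[
a_1(a_2(a_3(a_4(a_5(a_6(a_7a_8))))))=0 .
\]
Since $A^{(r+1)}\subset AA^{(r)}$, each algebra $A$ with $w_4=0$ has
$A^{(7)}=0$. Its subalgebras with respect to $\circ$ are then solvable too.
But the free algebra with the identity $t_4=0$ on $p\ge2$ generators maps
onto the non-solvable algebra $B$ of Theorem~\ref{two}.
\end{proof}

\section{Gaps in higher arities -- an example}
\label{s5}

Let $V$ be a vector space with a symmetric $n$-linear operation $\mu$, and
put $H(x):=\mu(x,\ldots,x)$. We again write $t_d$ for the term of degree
$d$ in the formal inverse of $x-H(x)$. It can be nonzero only for
$d=j(n-1)+1$ with $j\ge0$. The algebra is {\em Engel\/} if the operators
$\mu(x,\ldots,x,-)$ are nilpotent of bounded index.

D.~Piontkovski~\cite{piontkovski} proved that the algebra is Engel if
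$t_d=0$ for all large $d$. Dotsenko had asked, for $n=2$, whether a single
identity $t_d=0$ is enough~\cite[Question~4]{dotsenko}. In arities $n\ge4$
it is not enough that every other term vanishes.

\begin{theorem}
\label{gaps}
For each $n\ge4$ there is a five-dimensional symmetric $n$-ary algebra
which is not Engel, but satisfies $t_{j(n-1)+1}=0$ for every odd $j\ge5$.
\end{theorem}

\begin{proof}
Consider the column vector and the row vector
\[
v(z):=(1,\ z,\ z^2)^{\sf T},\qquad
w(z):=\big(1-\tfrac14z^2,\ \tfrac12z,\ -\tfrac14\big).
\]
They satisfy $w(z')v(z)=1-\frac14(z-z')^2$. So the $3\times3$ matrix
$Q(z):=v(z)w(z)$ is a nonzero idempotent, and the idempotents $Q(z-1)$ and
$Q(z+1)$ are orthogonal. The entries of $Q(z)$ have degree at most four.
Hence the entries of
\[
C(z):=Q(z-1)-Q(z+1)
\]
have degree at most three. Since $n\ge4$, the formula
\[
H(u,z,m):=\big(0,\ u^n,\ u^{n-1}C(z/u)\,m\big),\qquad
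u,z\in\bfk,\ m\in\bfk^3,
\]
defines a homogeneous polynomial map $\bfk^5\to\bfk^5$ of degree $n$. Let
$\mu$ be its polarization.

The Jacobian matrix of $H$ at $x$ is the operator $n\,\mu(x,\ldots,x,-)$.
At $x=(1,0,0)$ it preserves the summand $\bfk^3$ and acts there as $C(0)$,
which has the eigenvalues $\pm1$. So the algebra is not Engel.

Let us solve $x-H(x)=(u,y,m)$. Put $s:=u^{n-1}$ and $\eta:=y/u$. The
solution is $x=(u,\ y+u^n,\ K(s)m)$, where
\begin{align*}
K(s)&=\big(1-sC(\eta+s)\big)^{-1}\\
&=1+\frac{s}{1-s}\,Q(\eta+s-1)-\frac{s}{1+s}\,Q(\eta+s+1).
\end{align*}
The second equality uses the orthogonality of the two idempotents. The
variable $s$ has degree $n-1$ and $\eta$ has degree $0$. So, for $j\ge2$,
the term $t_{j(n-1)+1}$ equals $(0,0,s^jK_jm)$, where $K_j$ is the
coefficient of $s^j$ in $K(s)$.

As polynomials in $s$, the matrices
\[
sQ(\eta+s-1)-Q(\eta)\quad\mbox{and}\quad -sQ(\eta+s+1)-Q(\eta)
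\]
have degree at most five. The first vanishes at $s=1$ and the second at
$s=-1$. Consequently
\[
K(s)=\frac{Q(\eta)}{1-s}+\frac{Q(\eta)}{1+s}+R(s)
=\frac{2\,Q(\eta)}{1-s^2}+R(s),
\]
where $R(s)$ is a polynomial in $s$ of degree at most four. Thus $K_j=0$
for all odd $j\ge5$.
\end{proof}

\section{Open problems}
\label{s6}

The main problem that remains is Albert's own: is every finite-dimensional
commutative nilalgebra solvable, at least when it is power-associative? By
Remark~\ref{finite}, exterior triples cannot give a counterexample.
Theorems~\ref{two} and~\ref{five} show that, for general nilalgebras, a
proof could apply neither to all finitely generated algebras nor to
finite-dimensional superalgebras.

We have not decided the entry of Figure~\ref{tab} that carries the question
mark. Nilalgebras of index four are power-associative, while our algebras
satisfy $x^2x^2=-4x^4$. More generally, we do not know whether commutative
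power-associative nilalgebras of bounded index are solvable in
characteristic zero.

Finally, Theorem~\ref{gaps} says nothing about $n=2$, which is Dotsenko's
original question, or about $n=3$. Our construction needs $n\ge4$ because
the matrix $C(z)$ is cubic.

\end{document}
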